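\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Weak subconvexity]{Weak subconvexity for the symmetric square,
exterior square and Asai $L$-functions of $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a weak subconvexity bound for the (partial) symmetric square,
exterior square and Asai $L$-functions of an arbitrary cuspidal
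representation of $\GL(n)$ over a number field, as the twisting Hecke
character $\chi$ varies. Up to a power of $\log\log C(\chi)$, the saving
over the convexity bound is $(\log C(\chi))^{\delta}$, where $\delta$ is
$\frac{n+1}{4n}$, $\frac{n-1}{4n}$ and $\frac14$ respectively. Nothing is
assumed about the Satake parameters. In particular we do not need these
Euler products to converge absolutely for $\Re(s)>1$, which is not known
in general.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Fix a number field $F$ and an integer $n\geq 2$. We are concerned with the
following two situations, in both of which $\pi$ has unitary central
character.
\begin{enumerate}[(I)]
\item $\pi$ is a cuspidal automorphic representation of $\GL_n(\A_F)$, and
$r$ is one of $r_+=\Sym^2$ and $r_-=\wedge^2$.
\item $\pi$ is a cuspidal automorphic representation of $\GL_n(\A_E)$ for
a quadratic extension $E/F$, and $r$ is one of the two Asai
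representations $r_\pm=\As^\pm$.
\end{enumerate}
Choose a finite set $S$ of places of $F$ containing the infinite places,
the divisors of $2$ and of the different of $F$, and the places where
$\pi$ or $E/F$ is ramified. Write $A_v$ for the Satake class of $\pi$ at
$v\notin S$. For a unitary Hecke character $\chi$ of $F$, put
\[
L^S(s,\pi,r\otimes\chi)=\prod_{v\notin S}
\det\bigl(1-\chi(v)\,r(A_v)\,q_v^{-s}\bigr)^{-1},
\]
where $\chi(v)$ is the value of $\chi_v$ at a uniformizer if $\chi_v$ is
unramified, and is $0$ otherwise.

Our subject is the size of this function at $s=\frac12$ when $\pi$ is fixed
and the analytic conductor $C(\chi)$ grows. Since $\chi$ may be multiplied
by $|\cdot|^{it}$, this covers the $t$-aspect, the conductor aspect and
any mixture of the two. If $N=\dim r$, the convexity exponent is $N/4$. A
weak subconvexity bound, in the sense of Soundararajan (\cite{So}), is one
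that improves on $C(\chi)^{N/4}$ by a power of $\log C(\chi)$. Our main
result is such a bound for every $\pi$.

\medskip
\noindent{\bf Theorem \ref{T:main}.} {\it Let $\pi$, $r$ and $S$ be as
above and let $N=\dim r$. For all unitary Hecke characters $\chi$ of $F$,
\[
L^S(\tfrac12,\pi,r\otimes\chi)\ll_{\pi,S}
\frac{C(\chi)^{N/4}}{(\log C(\chi))^{\delta}}\,(\log\log C(\chi))^{7/2},
\]
where $\delta=\frac{n+1}{4n}$ for $r=\Sym^2$, $\delta=\frac{n-1}{4n}$ for
$r=\wedge^2$, and $\delta=\frac14$ for $r=\As^\pm$.}
\medskip

The Euler factors at the finite places of $S$ may be restored if $\pi$ is
tempered there, since they are then bounded at $s=\frac12$. Over $\Q$ the
symmetric square case gives

\medskip
\noindent{\bf Corollary \ref{C:main}.} {\it Let $\pi$ be a unitary
cuspidal representation of $\GL_n(\A_\Q)$. For all primitive Dirichlet
characters $\chi$ modulo $q$ and all real $t$,
\[
L^S(\tfrac12+it,\pi,\Sym^2\otimes\chi)\ll_{\pi,S}
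\frac{(q(3+|t|))^{n(n+1)/8}}{(\log (q(3+|t|)))^{1/4}}.
\]}

One expects to save a power of $C(\chi)$. We do not achieve that, and our
bounds are not uniform in $\pi$.

In a few cases of small rank the above $L$-functions are known to be
standard $L$-functions, for instance $\Sym^2$ for $n=2$ (\cite{GJ}) and
$\wedge^2$ for $n\leq4$ (\cite{Ki}). Power savings are then available in
various aspects; see Munshi (\cite{Mu}) for $\GL(3)$ and Nelson
(\cite{Ne}) for the $t$-aspect in every degree. For $L$-functions that are
not known to be automorphic there are two general results. Soundararajan
(\cite{So}) saved $(\log C)^{1-\epsilon}$ under a weak form of the
Ramanujan conjecture. Soundararajan and Thorner (\cite{ST}), whose work is
the closest to ours, replaced that hypothesis by milder axioms, verified
them for standard and Rankin--Selberg $L$-functions, and saved
$(\log C)^{1/(10^{17}N^3)}$ in degree $N$.

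Both papers require the Euler product to converge absolutely for
$\Re(s)>1$, and so does Heath-Brown's sharp form of the convexity bound
(\cite{HB}). For our $L$-functions and general $n$ this is an open
problem. In case (I) the coefficient at $v$ is
$\frac12((\tr A_v)^2\pm\tr A_v^2)$, and because of the second term
Rankin--Selberg theory gives absolute convergence only for
$\Re(s)>\frac32$. The Phragm\'en--Lindel\"of principle applied from that
line yields the exponent $N/2$. We have not found even the exponent $N/4$
in the literature in this generality.

We therefore avoid summing the coefficients of either $L$-function near
$\Re(s)=1$. The product of the $L$-functions of $r_+$ and $r_-$ is a
Rankin--Selberg $L$-function, in which the troublesome terms cancel. We
show that the logarithm of this product is small on average along a line
slightly to the left of $\Re(s)=1$. A bound for a product says nothing
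about one factor at a single point, because the other factor may vanish
there. But if the other factor is holomorphic, its logarithm is
subharmonic, and so the \emph{average} of that logarithm has a lower
bound. The weight needed to recover the value at $\frac12$ is the harmonic
measure of a strip centered at $\frac12$. It is also the harmonic measure
of the adjacent strip of the same width, centered near $\frac32$, and this
is what lets us compare the two factors.

The automorphic input is thus the holomorphy of both factors for every
twist $\chi$. For the symmetric square this is due to Takeda
(\cite{Ta1,Ta2}), who extended the integral of Bump and Ginzburg
(\cite{BG}). For the exterior square it is due to Belt (\cite{Be}),
following Jacquet and Shalika (\cite{JS2}), and for the Asai $L$-functions
we quote Grbac and Shahidi (\cite{GS}). On the analytic side, the use of
Jensen's inequality in a strip comes from \cite{HB} and \cite{ST}. The
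separation of small and large primes in Section \ref{S:mean} is modeled on
\cite{So}, and Proposition \ref{P:threehalves} uses Littlewood's
approximation of $\log L$ by a short sum in a zero-free half-plane.

\medskip
\begin{center}{\bf Notations}\end{center}

We write $s=\sigma+it$. The order of the residue field at a finite place
$v$ is $q_v$. If $\mathfrak f$ is the conductor of $\chi$, and
$\chi_v(x)=(x/|x|)^{k_v}|x|_v^{it_v}$ for $v|\infty$ with $k_v\in\{0,1\}$
at real $v$, then
\[
C=C(\chi)=\mathrm{N}\mathfrak f\prod_{v|\infty}
(3+|k_v|+|t_v|)^{[F_v:\R]},\qquad \ell=\log C.
\]
We abbreviate
\[
L_\pm(s)=L^S(s,\pi,r_\pm\otimes\chi),\qquad N_\pm=\dim r_\pm,\qquad
M=N_++N_-.
\]
Thus $N_\pm=\frac12n(n\pm1)$ in case (I) and $N_\pm=n^2$ in case (II), and
in all cases the exponent in the theorem is $\delta=N_\pm/(2M)$. Implied
constants may depend on $F$, $E$, $\pi$ and $S$. They do not depend on
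$\chi$ unless we say so.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf The two factors of the Rankin--Selberg $L$-function}
\label{S:factors}

This section collects everything we need from the theory of automorphic
forms. After it, cases (I) and (II) need not be distinguished.

\subsection{\bf The coefficients}

Let $K=F$ in case (I) and $K=E$ in case (II). For a place $w$ of $K$ not
above $S$, let $a(w,k)$ be the sum of the $k$-th powers of the $n$ Satake
parameters of $\pi_w$. For integers $m\geq2$ define
\[
\beta(m)=\sum_{q_w^k=m}\frac{|a(w,k)|^2}{k},\qquad
b_\pm(m)=\sum_{q_v^k=m}\frac{\chi(v)^k\,\tr\bigl(r_\pm(A_v)^k\bigr)}{k}.
\]
These are the Dirichlet coefficients of
$\log L^S(s,\pi\times\tilde\pi)$ and of $\log L_\pm(s)$. Note that $\beta$
does not depend on $\chi$. In case (I),
\begin{equation}\label{E:trace1}
\tr\bigl(r_\pm(A_v)^k\bigr)=\tfrac12\bigl(a(v,k)^2\pm a(v,2k)\bigr),
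\end{equation}
and in case (II),
\begin{equation}\label{E:trace2}
\tr\bigl(r_\pm(A_v)^k\bigr)=
\begin{cases}
a(w,k)\,a(w',k)&\text{if $v$ splits into $w,w'$},\\
a(w,k/2)^2&\text{if $v$ is inert, $w|v$ and $k$ is even},\\
\pm a(w,k)&\text{if $v$ is inert, $w|v$ and $k$ is odd}.
\end{cases}
\end{equation}

By Jacquet and Shalika (\cite{JS1}) and Shahidi (\cite{Sh81}), the Euler
product $L^S(s,\pi\times\tilde\pi)$ converges absolutely for $\sigma>1$,
has a simple pole at $s=1$, and has no other pole and no zero on
$\sigma=1$. In particular
\begin{equation}\label{E:pole}
\sum_m\beta(m)m^{-1-\xi}=\log(1/\xi)+O(1)\qquad(0<\xi\leq1).
\end{equation}

\begin{Lem}\label{L:coefficients}
The following hold.
\begin{enumerate}[(a)]
\item $|b_+(m)+b_-(m)|\leq\beta(m)$ for all $m$.
\item For $x\geq3$ one has $\sum_{m\leq x}\beta(m)\log m\ll x$ and
$\sum_{m\leq x}\beta(m)/m=\log\log x+O(1)$.
\item For $0<\xi\leq1$ one has
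$\sum_m|b_\pm(m)|m^{-3/2-2\xi}\leq\frac34\log(1/\xi)+O(1)$.
\end{enumerate}
\end{Lem}
\begin{proof}
In (\ref{E:trace1}) and (\ref{E:trace2}) the terms carrying the sign $\pm$
cancel in $b_++b_-$. Part (a) follows, if at split places we use
$2|a(w,k)a(w',k)|\leq|a(w,k)|^2+|a(w',k)|^2$.

The first estimate of (b) is the Wiener--Ikehara theorem applied to the
logarithmic derivative of $L^S(s,\pi\times\tilde\pi)$. For the second take
$\xi=1/\log x$. The sum in question differs from the left side of
(\ref{E:pole}) by at most
\[
\xi\sum_{m\leq x}\frac{\beta(m)\log m}{m}
+\frac1{\log x}\sum_{m>x}\frac{\beta(m)\log m}{m^{1+\xi}},
\]
which is $O(1)$ by the first estimate and partial summation.

In (c), the terms without the sign $\pm$ contribute at most
$\sum\beta(m)m^{-3/2}\ll1$. In case (I) the others are bounded by
\[
\frac{|a(v,2k)|}{2k\,q_v^{k(3/2+2\xi)}}\leq
\frac12\cdot\frac{|a(v,2k)|^2}{2k\,q_v^{2k(1+\xi)}}
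+\frac14\cdot\frac{1}{k\,q_v^{k(1+2\xi)}}.
\]
Summing over $v$ and $k$ gives at most
$(\frac12+\frac14)\log(1/\xi)+O(1)$, by (\ref{E:pole}) and the pole of
$\zeta_F$. In case (II) we have $q_w=q_v^2$ at inert $v$, and so
\[
\frac{|a(w,k)|}{k\,q_v^{k(3/2+2\xi)}}\leq
\frac12\cdot\frac{|a(w,k)|^2}{k\,q_w^{k(1+\xi)}}
+\frac12\cdot\frac{1}{k\,q_v^{k(1+2\xi)}}.
\]
Since $\sum_{v\text{ inert}}q_v^{-1-2\xi}=\frac12\log(1/\xi)+O(1)$, the
total is the same.
\end{proof}

By (c), $\log L_\pm(s)\ll1$ for $\sigma\geq\frac74$. By (a), the identity
\begin{equation}\label{E:product}
L_+(s)L_-(s)=\exp\Bigl(\sum_m b(m)m^{-s}\Bigr),\qquad b=b_++b_-,
\end{equation}
holds with an absolutely convergent series throughout $\sigma>1$.

\subsection{\bf The poles and the functional equation}

The next statement is a summary of known results.

\begin{Prop}\label{P:poles}
For each $\chi$ and each sign there is a real number $\tau_\pm$ such that
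$(s+i\tau_\pm)(s+i\tau_\pm-1)L_\pm(s)$ is an entire function of finite
order.
\end{Prop}
\begin{proof}
Our $L_\pm(s)$ is the partial $L$-function for the set obtained by adding
to $S$ the ramified places of $\chi$. Multiplying $\chi$ by
$|\cdot|^{i\tau}$ translates $s$, so we may assume that the characters are
normalized on $\R_{>0}$ as in the references below. The claim about poles
is then that $L_\pm(s)$ is holomorphic apart from at most simple poles at
$0$ and $1$.

For $\Sym^2\otimes\chi$ this is the main theorem of \cite{Ta2}, which
completes \cite{Ta1}. For $\wedge^2\otimes\chi$ it is the main theorem of
\cite{Be}. In case (II), $L_\pm(s)$ is the partial $\As^+$ $L$-function of
a twist of $\pi$ by a unitary Hecke character of $E$. The complete
$L$-function has the required property by \cite[Theorem 4.3]{GS}, and
inverses of local factors are entire. (That theorem uses the endoscopic
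classification for unitary groups, which plays no role in case (I).)

Finally, $L_\pm(s)$ is a Langlands--Shahidi $L$-function, attached to the
Siegel parabolic of a general spin or unitary group. Such functions are
meromorphic of finite order by \cite{GL}.
\end{proof}

\begin{Lem}\label{L:gamma}
There are a number $0<\kappa_0\leq\frac1{24}$ and an integer $A\geq1$,
independent of $\chi$, such that
\[
|L_\pm(s)|\ll C^{N_\pm(1/2-\sigma)}(1+|t|)^A\,|L_\pm(1-\bar s)|
\qquad(-1\leq\sigma\leq\kappa_0).
\]
\end{Lem}
\begin{proof}
Fix the sign and write $N=N_\pm$. Let $\rho_v$ be the composite of the
Langlands parameter of $\pi$ at $v$ with $r_\pm$, and let $\psi$ be the
standard additive character. Since $\pi$ and $\chi$ are unitary, Shahidi's
functional equation (\cite{Sh90}) reads
\[
L_\pm(s)=\overline{L_\pm(1-\bar s)}\;\prod_v\gamma_v(s),
\]
where $v$ runs over $S$ and the ramified places of $\chi$. Moreover
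\[
|\gamma_v(s)|=\left|\epsilon(s,\rho_v\otimes\chi_v,\psi_v)\,
\frac{L(1-s,\rho_v^\vee\otimes\chi_v^{-1})}{L(s,\rho_v\otimes\chi_v)}\right|
\]
by \cite{Sh85} at infinite places and by \cite{He} at finite places. (See
also \cite{She} and \cite{BP}.)

If $v\notin S$ and $\chi_v$ has conductor exponent $a_v>0$, the
$L$-factors are $1$. As $\rho_v$ is unramified with unitary determinant,
$|\gamma_v(s)|=q_v^{Na_v(1/2-\sigma)}$ exactly.

Now let $v\in S$. The local components of $\pi$ are unitary and generic,
so their exponents are less than $\frac12$ in absolute value. Hence
$\rho_v$ is a direct sum of representations $\rho\otimes|\cdot|_v^{x}$
with $\rho$ tempered and $x$ real, $|x|\leq\theta$, for some $\theta<1$
depending only on $\pi$ and $S$. The collection of pairs $(\rho,x)$ is
stable under $x\mapsto-x$. Put
$\kappa_0=\min(\frac1{24},\frac{1-\theta}2)$, so that $1-\sigma-\theta$ is
bounded below by a positive constant.

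At a finite $v\in S$ the quotient of $L$-factors is then $O(1)$. The
symmetry $x\mapsto-x$ shows that the $\epsilon$-factor has absolute value
$1$ on $\sigma=\frac12$, and the conductor exponent of
$\rho_v\otimes\chi_v$ is $Na_v+O(1)$. Thus
$\gamma_v(s)\ll q_v^{Na_v(1/2-\sigma)}$.

At an infinite $v$, $|\gamma_v(s)|$ is, up to a bounded factor, the
absolute value of a product of quotients
\[
\frac{\Gamma_*(1-s-x-iu+j)}{\Gamma_*(s+x+iu+j)}
\ll(1+|t+u|+j)^{[*:\R](1/2-\sigma-x)}.
\]
Here $*$ is $\R$ or $\C$, $u$ is real, $j\geq0$, and the bound is
Stirling's formula. We have $1+|u|+j\asymp3+|k_v|+|t_v|$, and $1+|t+u|+j$
is within a factor $1+|t|$ of $1+|u|+j$. The exponents $x$ cancel in the
product, so
\[
\gamma_v(s)\ll(3+|k_v|+|t_v|)^{[F_v:\R]N(1/2-\sigma)}(1+|t|)^{O(1)}.
\]
Multiplying over $v$ proves the lemma.
\end{proof}

It is convenient to remove the poles once and for all. Put
\[
R_\pm(s)=\frac{(s+i\tau_\pm)(s+i\tau_\pm-1)}{(s+i\tau_\pm+3)^2},\qquad
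Z_\pm(s)=R_\pm(s)L_\pm(s).
\]
Then $Z_\pm$ is holomorphic for $\sigma>-3$, and uniformly in $\tau_\pm$
we have
\begin{equation}\label{E:R}
|R_\pm(s)|\leq1\quad(\sigma\geq-1),\qquad
|R_\pm(s)|\gg1\quad(\sigma=\tfrac12\text{ or }\sigma\geq\tfrac54).
\end{equation}
The numerator of $R_\pm$ has the same absolute value at $s$ and at
$1-\bar s$, and for $-1\leq\sigma\leq2$ the denominators at these two
points are comparable. So Lemma \ref{L:gamma} gives
\begin{equation}\label{E:FE}
|Z_\pm(s)|\ll C^{N_\pm(1/2-\sigma)}(1+|t|)^A\,|Z_\pm(1-\bar s)|
\qquad(-1\leq\sigma\leq\kappa_0).
\end{equation}
We have $Z_\pm(s)\ll1$ for $\sigma\geq\frac74$. Applying the
Phragm\'en--Lindel\"of principle to $Z_\pm(s)(s+3)^{-A}$ in
$-1\leq\sigma\leq2$, we obtain the crude bound
\begin{equation}\label{E:crude}
Z_\pm(s)\ll C^{2N_\pm}(1+|t|)^A\qquad(\sigma\geq-1).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

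\section{\bf The comparison of two adjacent strips}\label{S:strips}

Let $0<\kappa\leq\kappa_0$ and $\lambda=1-2\kappa$. We use the probability
measure
\[
d\mu(t)=\frac{dt}{\lambda\cosh(\pi t/\lambda)}
\]
on $\R$, whose Fourier transform is given by
\begin{equation}\label{E:fourier}
\int_\R m^{-it}\,d\mu(t)=\frac{2}{m^{\lambda/2}+m^{-\lambda/2}}
\qquad(m>0).
\end{equation}
For a function $f$ which is holomorphic and of polynomial growth along the
line $\Re(s)=\sigma$, put
\[
J(f,\sigma)=\int_\R\log|f(\sigma+it)|\,d\mu(t)\in[-\infty,\infty).
\]
Clearly $J(fg,\sigma)=J(f,\sigma)+J(g,\sigma)$.

Seen from the center of a vertical strip of width $\lambda$, the harmonic
measure on each edge is $\frac12\mu$. The subharmonicity of $\log|f|$
therefore takes the following form; see \cite[Chapter V, Lemma 4.2]{SW}.

\begin{Lem}\label{L:poisson}
Let $c$ be real, and let $f$ be holomorphic and of polynomial growth in
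the closed strip $|\sigma-c|\leq\lambda/2$. Then
\[
2\log|f(c)|\leq J(f,c-\lambda/2)+J(f,c+\lambda/2).
\]
\end{Lem}

We apply this to one of $Z_\pm$ on the left of the line $\sigma=1-\kappa$,
and to the other on its right.

\begin{Prop}\label{P:comparison}
Uniformly in $\chi$ and $0<\kappa\leq\kappa_0$,
\[
\log|Z_\pm(\tfrac12)|\leq N_\pm\Bigl(\frac14-\frac\kappa2\Bigr)\ell
+J(Z_+Z_-,1-\kappa)-2\log|Z_\mp(\tfrac32-2\kappa)|+O(1).
\]
\end{Prop}
\begin{proof}
Both $L_+$ and $L_-$ are holomorphic for $\sigma>1$, and their product has
no zero there by (\ref{E:product}). Hence neither has a zero there, and in
particular $Z_\mp(\frac32-2\kappa)\neq0$.

By (\ref{E:crude}), Lemma \ref{L:poisson} applies to $Z_\pm$ with
$c=\frac12$. The edges of the strip are $\sigma=\kappa$ and
$\sigma=1-\kappa$, and (\ref{E:FE}) shows that
\[
J(Z_\pm,\kappa)\leq N_\pm(\tfrac12-\kappa)\ell+J(Z_\pm,1-\kappa)+O(1).
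\]
Therefore
\begin{equation}\label{E:left}
\log|Z_\pm(\tfrac12)|\leq N_\pm\Bigl(\frac14-\frac\kappa2\Bigr)\ell
+J(Z_\pm,1-\kappa)+O(1).
\end{equation}
Next apply Lemma \ref{L:poisson} to $Z_\mp$ with $c=\frac32-2\kappa$. Now
the edges are $\sigma=1-\kappa$ and $\sigma=2-3\kappa$. On the second of
these $Z_\mp\ll1$, since $2-3\kappa\geq\frac74$. Therefore
\begin{equation}\label{E:right}
2\log|Z_\mp(\tfrac32-2\kappa)|\leq J(Z_\mp,1-\kappa)+O(1).
\end{equation}
The proposition is the sum of (\ref{E:left}) and (\ref{E:right}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf The Rankin--Selberg $L$-function near $\Re(s)=1$}
\label{S:mean}

From now on we take
\begin{equation}\label{E:parameters}
\kappa=\frac{\log\ell}{M\ell},\qquad \eta=\frac{(\log\ell)^2}{\ell},
\qquad y=e^{1/\eta}.
\end{equation}
We assume that $C$ is large, so that $\kappa\leq\kappa_0$,
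$\max(2\kappa,1/\ell)\leq\eta\leq\frac12$ and $y\geq4$.

We begin with a sieve bound, proved by the Chebyshev-type argument of
\cite{HR}. Define numbers $c(m)\geq0$ by
\[
\sum_{m\geq1}c(m)m^{-s}=\exp\Bigl(\sum_{m>y}\beta(m)m^{-s}\Bigr).
\]

\begin{Lem}\label{L:sieve}
For all $x\geq1$ one has $\sum_{m\leq x}c(m)\ll1+\eta x$.
\end{Lem}
\begin{proof}
We have $c(1)=1$ and $c(m)=0$ for $1<m\leq y$, so let $x\geq y$.
Differentiating the defining identity gives
\[
c(m)\log m=\sum_{m_1m_2=m,\;m_2>y}c(m_1)\,\beta(m_2)\log m_2 .
\]
By the two estimates of Lemma \ref{L:coefficients}(b),
\[
\sum_{m\leq x}c(m)\log m\ll x\sum_{m_1\leq x}\frac{c(m_1)}{m_1}
\leq x\exp\Bigl(\sum_{y<m\leq x}\frac{\beta(m)}m\Bigr)
\ll\frac{x\log x}{\log y}.
\]
Hence $\sum_{x/2<m\leq x}c(m)\ll x/\log y=\eta x$, and we sum over dyadic
intervals.
\end{proof}

\begin{Prop}\label{P:mean}
With $\kappa$ as in (\ref{E:parameters}),
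\[
J(Z_+Z_-,1-\kappa)\leq\tfrac32\log\log\ell+O(1).
\]
\end{Prop}
\begin{proof}
We divide out the small prime powers by setting
\[
P(s)=\exp\Bigl(\sum_{m\leq y}b(m)m^{-s}\Bigr),\qquad
H(s)=\frac{Z_+(s)Z_-(s)}{P(s)\,(s+3)^{2A+2}}.
\]
By (\ref{E:fourier}) and Lemma \ref{L:coefficients}(a),
\[
|J(P,1-\kappa)|\leq2\sum_m\beta(m)m^{-3/2+2\kappa}\ll1.
\]
Thus $J(Z_+Z_-,1-\kappa)=J(H,1-\kappa)+O(1)$. The logarithm is concave and
$\mu$ is a probability measure of bounded density, so it suffices to prove
\begin{equation}\label{E:L2}
\int_\R|H(1-\kappa+it)|^2\,dt\ll(\log\ell)^3.
\end{equation}

In the strip $0\leq\sigma\leq2$ the function $H$ is holomorphic, and it is
$O_\chi((1+|t|)^{-2})$ by (\ref{E:crude}). So
\[
h(u)=\frac1{2\pi i}\int_{(\sigma)}H(s)e^{su}\,ds\qquad(u\in\R)
\]
does not depend on $\sigma\in[0,2]$, and Plancherel's theorem gives
\begin{equation}\label{E:plancherel}
\int_\R|H(1-\kappa+it)|^2\,dt
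=2\pi\int_\R|h(u)|^2e^{-2(1-\kappa)u}\,du.
\end{equation}
We bound $h$ in two ways.

\medskip
\noindent\underline{The line $\sigma=2$.} By (\ref{E:product}) and Lemma
\ref{L:coefficients}(a), $L_+L_-/P=\sum c'(m)m^{-s}$ with
$|c'(m)|\leq c(m)$. Hence $h(u)=\sum_mc'(m)\varphi(u-\log m)$, where
\[
\varphi(u)=\frac1{2\pi i}\int_{(2)}
\frac{R_+(s)R_-(s)}{(s+3)^{2A+2}}\,e^{su}\,ds.
\]
Recall that $|R_\pm|\leq1$ for $\sigma\geq-1$. Moving the contour to the
right shows that $\varphi(u)=0$ for $u<0$, and moving it to $\sigma=0$
shows that $\varphi(u)\ll1$. Thus $h(u)=0$ for $u<0$, and by Lemma
\ref{L:sieve}
\begin{equation}\label{E:short}
h(u)\ll1+\eta e^u\qquad(u\geq0).
\end{equation}

\medskip
\noindent\underline{The line $\sigma=1-\eta$.} The function
$Z_+(s)Z_-(s)(s+3)^{-2A}$ is bounded in the strip
$-1/\ell\leq\sigma\leq1+1/\ell$. On the right edge it is $O(\ell)$ by
(\ref{E:product}) and (\ref{E:pole}). On the left edge it is
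$O(\ell\,C^{M/2})$, as one sees by multiplying the two inequalities
(\ref{E:FE}) and using $C^{1/\ell}=e$. By the three lines theorem it is
$O(\ell\,C^{M\eta/2})$ on $\sigma=1-\eta$. On that line we also have
\[
|P(s)|^{-1}\leq\exp\Bigl(y^\eta\sum_{m\leq y}\frac{\beta(m)}m\Bigr)
\ll(\log y)^{e}\leq\ell^3,
\]
because $y^\eta=e$. It follows that
$h(u)\ll\ell^4C^{M\eta/2}e^{(1-\eta)u}$. Put
\[
U=\frac{M\ell}2+\frac{5\ell}{\log\ell}.
\]
Then $\ell^4C^{M\eta/2}e^{-\eta U}=1/\ell\leq\eta$, and so
\begin{equation}\label{E:long}
h(u)\ll\eta\,e^{u}\,e^{-\eta(u-U)}.
\end{equation}

\medskip
We use (\ref{E:short}) for $u\leq U$ and (\ref{E:long}) for $u>U$. As
$\eta-\kappa\geq\kappa$, the right side of (\ref{E:plancherel}) is
\[
\ll1+\eta^2\int_0^Ue^{2\kappa u}\,du
+\eta^2\int_U^\infty e^{2\kappa u-2\eta(u-U)}\,du
\ll1+\frac{\eta^2e^{2\kappa U}}{\kappa}.
\]
Finally $2\kappa U=\log\ell+10/M$ and $\eta^2\ell/\kappa=M(\log\ell)^3$.
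This proves (\ref{E:L2}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{\bf The bound for $L^S(\frac12,\pi,r\otimes\chi)$}

We can now combine the results of the last two sections.

\begin{Thm}\label{T:main}
Let $\pi$ and $r$ be as in case (I) or (II), let $S$ be as in the
introduction, and let $N=\dim r$. For all unitary Hecke characters $\chi$
of $F$,
\[
L^S(\tfrac12,\pi,r\otimes\chi)\ll_{\pi,S}
\frac{C(\chi)^{N/4}}{(\log C(\chi))^{\delta}}\,(\log\log C(\chi))^{7/2},
\]
where $\delta=\frac{n+1}{4n}$ for $r=\Sym^2$, $\delta=\frac{n-1}{4n}$ for
$r=\wedge^2$, and $\delta=\frac14$ for $r=\As^\pm$.
\end{Thm}
\begin{proof}
By (\ref{E:R}) it is enough to bound $Z_\pm(\frac12)$. If $C$ is bounded,
the theorem follows from (\ref{E:crude}), since always $C\geq3$. So assume
that $C$ is large, and choose $\kappa$ as in (\ref{E:parameters}). One
term of Proposition \ref{P:comparison} has not been estimated yet. It is
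the value at a point just outside the region of absolute convergence given
by Lemma \ref{L:coefficients}, and we shall prove below that it is
harmless:

\begin{Prop}\label{P:threehalves}
With $\kappa$ as in (\ref{E:parameters}) and for either sign,
\[
\log|Z_\pm(\tfrac32-2\kappa)|\geq-\log\log\ell+O(1).
\]
\end{Prop}

Insert this and Proposition \ref{P:mean} in Proposition
\ref{P:comparison}. Since $\kappa\ell=(\log\ell)/M$, we obtain
\[
\log|Z_\pm(\tfrac12)|\leq\frac{N_\pm}4\,\ell-\frac{N_\pm}{2M}\log\ell
+\Bigl(\frac32+2\Bigr)\log\log\ell+O(1).
\]
As $N_\pm/(2M)=\delta$, this is the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:threehalves}]
We saw in the proof of Proposition \ref{P:comparison} that $L_\pm$ has
neither zeros nor poles for $\sigma>1$. So the series
$\sum b_\pm(m)m^{-s}$ continues to a holomorphic function $\log L_\pm(s)$
there. By (\ref{E:R}) and (\ref{E:crude}), its real part is at most
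$O(\ell+\log(2+|t|))$ on the disc of radius $\frac34$ about $2+it$, and
its value at the center is $O(1)$. The Borel--Carath\'eodory inequality on
the concentric disc of radius $\frac23$ gives
\begin{equation}\label{E:BC}
\log L_\pm(s)\ll\ell+\log(2+|t|)\qquad(\sigma\geq\tfrac43).
\end{equation}

Let $s_0=\frac32-2\kappa$ and $Y=\ell^{12}$. By Mellin inversion,
\[
\sum_mb_\pm(m)m^{-s_0}e^{-m/Y}
=\frac1{2\pi i}\int_{(1)}\log L_\pm(s_0+z)\,\Gamma(z)\,Y^z\,dz.
\]
We move the contour to $\Re(z)=-\frac1{12}$, on which
$\Re(s_0+z)\geq\frac43$ because $\kappa\leq\frac1{24}$. The residue at
$z=0$ is $\log L_\pm(s_0)$, and by (\ref{E:BC}) the new integral is
$O(\ell\,Y^{-1/12})=O(1)$. Hence
\[
|\log L_\pm(s_0)|\leq\sum_m|b_\pm(m)|m^{-s_0}e^{-m/Y}+O(1).
\]

Now put $\xi=1/(10\log Y)$. For $0\leq\alpha\leq1$ we have
$m^\alpha e^{-m/Y}\leq Y^\alpha$. Taking $\alpha=2\kappa+2\xi$, we get
\[
m^{-s_0}e^{-m/Y}\leq Y^{2\kappa+2\xi}\,m^{-3/2-2\xi}.
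\]
As $C\to\infty$, the factor $Y^{2\kappa+2\xi}$ tends to
$e^{1/5}<\frac43$. So for large $C$, Lemma \ref{L:coefficients}(c) yields
\[
|\log L_\pm(s_0)|\leq\tfrac43\cdot\tfrac34\log(1/\xi)+O(1)
=\log\log\ell+O(1).
\]
Since $|R_\pm(s_0)|\gg1$, the proposition follows.
\end{proof}

\begin{Cor}\label{C:main}
Let $\pi$ be a unitary cuspidal representation of $\GL_n(\A_\Q)$. For all
primitive Dirichlet characters $\chi$ modulo $q$ and all real $t$,
\[
L^S(\tfrac12+it,\pi,\Sym^2\otimes\chi)\ll_{\pi,S}
\frac{(q(3+|t|))^{n(n+1)/8}}{(\log (q(3+|t|)))^{1/4}}.
\]
\end{Cor}
\begin{proof}
Apply the theorem to $\chi|\cdot|^{it}$, whose analytic conductor is
$\asymp q(3+|t|)$. The power of $\log\log C$ is absorbed because
$\frac{n+1}{4n}>\frac14$.
\end{proof}

\begin{Rmk}
Proposition \ref{P:comparison} holds for a fixed $\kappa>0$ as well. What
limits us to a logarithmic saving is Proposition \ref{P:mean}: the bound
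(\ref{E:short}) uses no cancellation among the twisted Rankin--Selberg
coefficients, and this forces $\kappa$ to be of size $(\log\ell)/\ell$.
\end{Rmk}

\end{document}
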